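\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Proof}{\noindent{\em Proof.}\hspace{10pt}}
\newcommand{\QED}{\hfill\rule{2.5mm}{2.5mm}\par\vspace{7pt}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\renewcommand{\thefootnote}{}\footnotetext{{\bf AMS (2020) Classification}
{\em Primary}: 42C10, 60E15. {\em Secondary}: 41A17, 47D07, 46B09.}}

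\noindent{\Large\bf Heat smoothing of Rademacher tails for $p>2$,\\[3pt]
up to the square root of a logarithm}
\vspace{10pt}

\hfill\rule{5.4in}{1pt}\vspace{5pt}

\hfill\parbox{5.4in}{\small Let $2<p<\infty$. We prove that the heat semigroup
of the discrete cube, in any dimension, contracts the $L^p$-norm of a real
function with no Walsh components of degree below $d$ at a rate of at least
$c_p\,d/\sqrt{\log 2d}$. The best rate in the literature is of order
$d/\log^2 d$. The linear rate, conjectured by Mendel and Naor, is not reached.
The proof carries a fractional power of a polynomial through many scales, by
means of a comparison principle for operator-valued measures.}
\vspace{5pt}

\hfill\rule{5.4in}{1pt}\vspace{5pt}

\hfill\parbox{5.4in}{\small{\bf KEY WORDS}: heat smoothing, tail space, Walsh
polynomials, Rademacher chaos, reverse Bernstein inequality, Jackson inequality,
slicing, operator-valued measure, three lines theorem, random restriction,
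entropy.}
\vspace{5pt}

\begin{center}\rule{6in}{1pt}\end{center}
{\small\sf\tableofcontents}

\section{INTRODUCTION}

The heat smoothing problem comes from the work of Mendel and Naor on
super-expanders \cite[Remark 5.5]{MN}. A real function on $\{-1,1\}^n$ is a
nonhomogeneous Rademacher chaos, and the heat semigroup damps each of its
components according to the degree:
\[
f=\sum_S\hat f(S)\prod_{i\in S}x_i,\qquad
P_tf=\sum_Se^{-t|S|}\hat f(S)\prod_{i\in S}x_i .
\]
Call $f$ a {\em $d$-tail} if $\hat f(S)=0$ for $|S|<d$. One asks for the largest
rate $\lambda=\lambda_p(d)$ such that
\begin{equation}\label{rate}
\|P_tf\|_p\le e^{-\lambda t}\|f\|_p,\qquad t\ge0,
\end{equation}
for every $n$ and every $d$-tail $f$. Orthogonality gives $\lambda_2(d)=d$. The
heat smoothing conjecture asserts that $\lambda_p(d)\ge c_pd$.

Mendel and Naor, adapting an argument of Meyer \cite{Mey}, obtained the factor
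$\exp(-c_pd\min(t,t^2))$ for $p\ge2$. Heilman, Mossel and Oleszkiewicz
\cite{HMO} proved the conjecture for $d=1$, and for functions with values in
$\{-1,0,1\}$. Eskenazis and Ivanisvili \cite{EI} used complex hypercontractivity
\cite{Wei,IN} to replace $t^2$ by a smaller power of $t$, which exceeds $1$
whenever $p\ne2$. It is now known that the two sides of $p=2$ behave
differently. For $1<p<2$ the conjecture is false \cite{HI}. For $2<p<\infty$,
Cortooms \cite{Cor} showed that $\lambda_p(d)\ge c_pd/\log^22d$ (we take this
statement from the account in \cite{HI}).

We will prove that
\begin{equation}\label{main}
\lambda_p(d)\ \ge\ c_p\,\frac{d}{\sqrt{\log 2d}},\qquad 2<p<\infty .
\end{equation}
This falls short of the conjecture by the factor $\sqrt{\log 2d}$, and we do not
know whether some unbounded factor is necessary.

The argument follows a random point with density proportional to $|f|^p$, whose
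coordinates are revealed in rounds. At each stage we compare the $L^p$-norm of
the restricted function with the $L^2$-norm of its smoothed version. A round
forfeits a small portion of the information about the degree, so it pays to have
few rounds. In ours, a single round reduces the proportion of free coordinates
by a factor of about $\exp(-\sqrt{\log d})$.

Such a long step needs an $L^2$-estimate with a weight that imitates
$|f|^{p-2}$. We use $|b|^{2\theta}$, where $\theta=1-2/p$ and $b$ is a
polynomial of low degree. Multiplication by $b$ changes degrees in a controlled
way, but multiplication by its fractional power does not. The main point of the
paper is that the fractional power can nevertheless be carried from time $2t$ to
time $t$. The price is proportional to the degree of $b$ and does not involve
$d$. To obtain this, we evaluate $b$ at complex points produced by an
operator-valued measure, and we compare different measures one coordinate at a
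time.

Section 2 contains the notation and the comparison principle. The weighted
estimate is proved in Section 3. In Section 4 we choose the weight, iterate, and
derive (\ref{main}), together with inequalities of Bernstein and Jackson type.
Section 5 contains some comments.

\section{POLYNOMIAL WEIGHTS}

\subsection{Notation}
We fix $2<p<\infty$ and put $\theta=1-2/p$. The letters $C,c$ stand for positive
constants that depend only on $p$ and may change from line to line.

Let $I$ be a finite set, and let $\mu$ be the uniform measure on $\{-1,1\}^I$. A
product probability $\pi$ on this cube is called {\em admissible} if its means
$m_i=\pi(x_i)$ satisfy $|m_i|\le1/2$. We write $|m|^2=\sum_im_i^2$. Put
$\phi_i=(x_i-m_i)/(1-m_i^2)^{1/2}$, so that $|\phi_i|\le\sqrt3$. The products
$\phi_S=\prod_{i\in S}\phi_i$ form an orthonormal basis of the complex space
$L^2(\pi)$. Define
\[
N\phi_S=|S|\phi_S,\qquad P_\zeta=e^{-\zeta N},\quad\zeta\in\C .
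\]
The same symbols are used for a single coordinate, where $N$ is a rank one
projection. Norms refer to $\pi$ unless another measure is indicated. The
operator $E_B$ integrates out the coordinates in $B\subset I$, while $\E$ is the
expectation over random sets and random points. A {\em $\beta$-random} set
contains each index independently with probability $\beta$.

A function $b=\sum_S\hat b(S)\phi_S$ is identified with the multi-affine
polynomial $b(z)=\sum_S\hat b(S)\prod_{i\in S}z_i$ on $\C^I$. With
$\partial_S=\prod_{i\in S}\partial/\partial z_i$, we associate to $b$ the weights
\[
W_s(z)=\sum_Ss^{|S|}|\partial_Sb(z)|^2,\qquad s\ge0 .
\]
They increase with $s$, and $W_0=|b|^2$. If $b$ has degree at most $M$ and
$\|b\|_2\le1$, then
\begin{equation}\label{Wnorm}
\sum_Ss^{|S|}\|\partial_Sb\|_2^2=\sum_S(1+s)^{|S|}|\hat b(S)|^2\le e^{Ms}.
\end{equation}

Three classical facts will be needed.
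\begin{itemize}
\item[{\bf(H)}] {\em Hypercontractivity} (cf.\ \cite[Chapter 10]{OD}). If $\pi$
is admissible, $2\le q<\infty$, and $g$ has degree at most $M$, then
$\|g\|_q\le C_q^M\|g\|_2$.
\item[{\bf(S)}] {\em Subadditivity of entropy} (cf.\ \cite[Chapter 4]{BLM}). For
$h\ge0$ put $\Ent_Bh=E_B(h\log h)-E_Bh\,\log E_Bh$. Then
$\pi(\Ent_Bh)\le\sum_{i\in B}\pi(\Ent_{\{i\}}h)$.
\item[{\bf(T)}] {\em Three lines} (cf.\ \cite{Hir}). For $0<\vartheta<1$ there
are probability measures $\omega_0,\omega_1$ on $\R$, depending only on
$\vartheta$, with densities at most $C_\vartheta e^{-\pi|v|}$, such that
\[
U(\vartheta T)\le(1-\vartheta)\int U(iTv)\,\omega_0(dv)
+\vartheta\int U(T+iTv)\,\omega_1(dv)
\]
whenever $U$ is subharmonic on $\C$ and bounded above on the strip
$0\le\re\zeta\le T$.
\end{itemize}
Recall also that the norm of a holomorphic vector function is log-subharmonic,
and that sums, products and positive powers preserve log-subharmonicity.

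\subsection{Operator measures}
Fix a coordinate and drop its index. An {\em operator measure} is a finitely
supported measure $\Q$ on $\C$ whose values are positive semidefinite operators
on the two-dimensional space $L^2(\pi_i)$. We write
$\Q(\varphi)=\sum_z\varphi(z)\Q\{z\}$. We call $\Q(1)$ the {\em mass} and
$\Q(z)$ the {\em barycenter} of $\Q$, and we put
\[
\|\Q-\Q'\|=\sup\{\|\Q(\varphi)-\Q'(\varphi)\|:\ \varphi:\C\to[-1,1]\}.
\]
This distance is at most $2$ if both masses are at most $\Id$. Given one such
measure for each coordinate, and a function $F$ on $\C^I$, define
\[
\Q^\otimes(F)=\sum_zF(z)\bigotimes_{i\in I}\Q_i\{z_i\}.
\]
This is a finite version of Berezin's quantization by contravariant symbols
\cite{Ber}.

Let $Y$ be the operator of multiplication by $\phi$. Its spectral measure
$\mathsf S(\varphi)=\varphi(Y)$ is an operator measure. A small perturbation of
$\mathsf S$ can be given any barycenter close to $Y$. Indeed, fix positive
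semidefinite $2\times2$ matrices $H_1,\dots,H_4$ that sum to $\Id$ and form a
basis of all complex $2\times2$ matrices. Let $\ell_1,\dots,\ell_4$ be the dual
basis. Identifying operators with matrices in the basis $1,\phi$, put, for
$0<\tau\le1$ and an operator $A$,
\begin{equation}\label{QtA}
\Q[\tau,A](\varphi)=(1-\tau)\varphi(Y)
+\tau\sum_{j=1}^4\varphi\Big(\ell_j\Big(Y+\frac{A-Y}{\tau}\Big)\Big)H_j .
\end{equation}
This measure has mass $\Id$ and barycenter $A$. It lies within distance $2\tau$
of $\mathsf S$, and it is supported in the disk of radius $C(1+\|A-Y\|/\tau)$.

\subsection{Slicing}
The next lemma says that one operator measure may be replaced by a nearby one
at the cost of increasing the parameter $s$. No factor appears in front of the
inequality, which is why the dimension plays no role. The passage from one
coordinate to many is the usual induction of the theory of hypercontraction
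\cite{Bon,KS}, called slicing in \cite{Szu}.

\begin{lemma}\label{slice}\rm
Let $\alpha\in\{\theta,1\}$, $\Lambda\ge1$ and $0<\delta\le2$. Suppose that, in
every coordinate, the operator measures $\Q,\Q'$ are supported in
$\{|z|\le\Lambda\}$, that $\Q'(1)=\Id$, $\|\Q-\Q'\|\le\delta$, and
\begin{equation}\label{affine}
\Q(1+\re\gamma z)\le\Q'(1+\re\gamma z)+\delta|\gamma|^2\,\Id,\qquad\gamma\in\C .
\end{equation}
Then, for every $b$ and $s\ge0$,
\[
\Q^\otimes(W_s^\alpha)\le\Q'^{\,\otimes}(W^\alpha_{s+\sigma}),
\qquad\sigma=C\delta\Lambda^2 .
\]
\end{lemma}
Note that (\ref{affine}) holds when $\Q$ and $\Q'$ have equal masses and equal
barycenters.
\vspace{5pt}

\Proof
We begin with one coordinate. Let $a,a'$ be vectors in a Hilbert space, and let
$\varphi_s(z)=(\|a+za'\|^2+s\|a'\|^2)^\alpha$. We claim that
\begin{equation}\label{onesite}
\Q(\varphi_s)\le\Q'(\varphi_{s+\sigma}).
\end{equation}
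For $a'=0$ this is (\ref{affine}) with $\gamma=0$. Otherwise we may assume that
$\|a'\|=1$. Put $h=\|a\|^2+s$ and $\varrho=\max(h,\Lambda^2)$. On the disk
$|z|\le\Lambda$ we have $\varphi_s\le(4\varrho)^\alpha$.

Suppose that $h\ge\Lambda^2$. Then $\varphi_s=h^\alpha(1+v)^\alpha$, where
\[
v=\frac{2\re(z\langle a',a\rangle)+|z|^2}{h}\ge-1,\qquad|v|\le\frac{3\Lambda}{\sqrt h}.
\]
We have $0\le1+\alpha v-(1+v)^\alpha\le v^2$. This is trivial for $\alpha=1$,
and for $\alpha<1$ it follows by comparing the weighted geometric mean of $1+v$
and $1$ with their arithmetic and harmonic means. Hence
\[
\varphi_s=h^\alpha(1+\re\gamma z)+r(z),\qquad|\gamma|^2\le4/h,\qquad
|r|\le10\Lambda^2h^{\alpha-1}
\]
on the disk. If $h<\Lambda^2$, then $\varphi_s$ itself is at most
$4\Lambda^2\varrho^{\alpha-1}$ there. In both cases the hypotheses give
\[
\Q(\varphi_s)\le\Q'(\varphi_s)+x\varrho^\alpha\,\Id,\qquad
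x=14\delta\Lambda^2/\varrho\le28 .
\]
On the other hand, by concavity, on the disk
\[
\varphi_{s+\sigma}-\varphi_s\ge(4\varrho+\sigma)^\alpha-(4\varrho)^\alpha
\ge\varrho^\alpha\big((1+\sigma/4\varrho)^\alpha-1\big).
\]
Since $(1+x)^{1/\alpha}\le1+Cx$ for $0\le x\le28$, the right hand side is at
least $x\varrho^\alpha$ when $\sigma=C\delta\Lambda^2$ with $C$ large enough.
As $\Q'$ is positive and has mass $\Id$, (\ref{onesite}) follows.

For the general case, give each coordinate its own parameter, replacing
$s^{|S|}$ by $\prod_{j\in S}s_j$ in the definition of the weight. When all
$z_j,s_j$, $j\ne i$, are fixed, the weight has the form
$\|a+z_ia'\|^2+s_i\|a'\|^2$. Tensor (\ref{onesite}) with the positive operators
attached to the points $z_j$, $j\ne i$, and sum over these points. We see that
replacing $(\Q_i,s)$ by $(\Q'_i,s+\sigma)$ in the coordinate $i$ increases the
operator, whichever measures stand in the other coordinates. It remains to make
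this replacement in each coordinate in turn.\QED

\section{A WEIGHTED ESTIMATE ACROSS MANY SCALES}

From now on we use parameters
\begin{equation}\label{param}
0<\eps\le\tfrac1{10},\qquad e^{-1/\eps}\le\beta\le\beta_0,\qquad
\eta=2\eps-\eps^2,\qquad t_0=\beta\eta(1-2\eta),
\end{equation}
where $\beta_0\le1/p$ is a sufficiently small constant depending only on $p$.
Observe that
\begin{equation}\label{t0}
\beta\eps\le2\beta\eps(1-5\eps)\le t_0\le2\beta\eps .
\end{equation}
In this section $\pi$ is admissible, $\|f\|_p=1$, and $R\ge0$ is defined by
$\|P_\eps f\|_2=e^{-\eps R}$. Since $\|f\|_2\le1$ and $T\mapsto\|P_Tf\|_2$ is
log-convex,
\begin{equation}\label{decay}
\|P_Tf\|_2\le e^{-RT},\qquad0\le T\le\eps .
\end{equation}
The weights $W_s$ come from a polynomial $b$ of degree at most $M$ with
$\|b\|_2\le1$.

\subsection{Analytic families of forms}
In each coordinate put $A_\zeta=(1-\beta)P_\zeta YP_{-\zeta}$. This operator is
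a combination of $1,e^\zeta,e^{-\zeta}$ with matrix coefficients, and
$\|A_\zeta-Y\|\le C(\beta+|\zeta|)$ for $0\le\re\zeta\le1$. For $0<t\le\eps$
define
\[
\Q_{t,\zeta}=\Q[t+\beta,A_\zeta],\qquad
\Phi_\alpha(t,\zeta,s)=\big\langle\Q_{t,\zeta}^\otimes(W_s^\alpha)P_\zeta f,\,P_\zeta f\big\rangle .
\]
In (\ref{QtA}) only the points depend on $A$; the operators attached to them do
not. Therefore, for fixed $t$ and $s$, there is a finite expansion
\begin{equation}\label{expand}
\Phi_\alpha(t,\zeta,s)=\sum_\kappa F_\kappa(\zeta)\,w_\kappa(\zeta)^\alpha,\qquad
\sum_\kappa F_\kappa(\zeta)=\|P_\zeta f\|_2^2 .
\end{equation}
Here $F_\kappa(\zeta)=\|K_\kappa P_\zeta f\|_2^2$ for a fixed operator
$K_\kappa$, and $w_\kappa(\zeta)$ is the squared Hilbert norm of a vector
function of the form $\sum_{|j|\le M}v_je^{j\zeta}$. In particular,
$\log\Phi_\alpha$ is subharmonic in $\zeta$. By periodicity, all these functions
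are bounded on vertical strips.

\begin{lemma}\label{bdry}\rm
Let $0<t\le\eps$, $y\in\R$, and $\sigma=C(t+\beta)(1+|y|/t)^3$. Then
\begin{itemize}
\item[(i)] $\Phi_\theta(t,iy,s)\le e^{M(s+\sigma)}$ and
$\Phi_1(t,iy,s)\le e^{M(C+s+\sigma)}$;
\item[(ii)] $\Phi_\theta(t,2t+iy,s)\le\Phi_\theta(2t,2t,s+\sigma)$, provided
$2t\le\eps$.
\end{itemize}
\end{lemma}
\Proof
Let $\zeta=a+iy$, where $a=0$ or $a=2t$, and put
$\Q=P_{-iy}\Q_{t,\zeta}P_{iy}$ in each coordinate. As $P_{iy}$ is unitary,
\[
\Phi_\alpha(t,\zeta,s)=\langle\Q^\otimes(W_s^\alpha)P_af,P_af\rangle .
\]
The operator measure $\Q$ has mass $\Id$ and barycenter $A_a$. It is supported
in a disk of radius $C(1+|y|/t)$, and $\|\Q-\mathsf S\|\le2(t+\beta)+2|y|$. We
apply Lemma \ref{slice} with $\delta=\min(2,C(t+\beta+|y|))$.

For $a=2t$ take $\Q'=\Q_{2t,2t}$. This gives (ii).

For $a=0$ take $\Q'(\varphi)=(1-\beta)\varphi(Y)+\beta\varphi(0)\Id$, which has
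barycenter $A_0$. With $s'=s+\sigma$, the operator
$\Q'^{\,\otimes}(W_{s'}^\alpha)$ is the multiplication by $\E\,V_B^\alpha$, where
$B$ is $\beta$-random and
\[
V_B=\sum_S(s')^{|S|}|E_B\partial_Sb|^2 .
\]
By H\"older's inequality, $\pi(|f|^2V_B^\alpha)\le\|V_B^\alpha\|_{1/\theta}$. For
$\alpha=\theta$ this equals $\|V_B\|_1^\theta$, which is at most $e^{Ms'}$ by
(\ref{Wnorm}). For $\alpha=1$ it is at most
$\sum_S(s')^{|S|}\|\partial_Sb\|_{2/\theta}^2\le C^Me^{Ms'}$, by (H) and
(\ref{Wnorm}).\QED

\subsection{Halving the time and removing the weight}
Put
\[
\Psi(t)=\sup_{s\ge0}\big(\log\Phi_\theta(t,t,s)-Ms\big).
\]

\begin{lemma}\label{half}\rm
If $0<2t\le\eps$, then $\Psi(t)\le\frac12\Psi(2t)+CM(t+\beta)$.
\end{lemma}
\Proof
Apply (T), with $T=2t$ and $\vartheta=1/2$, to $\log\Phi_\theta(t,\cdot,s)$. By
Lemma \ref{bdry}, the boundary values at height $2tv$ are at most $M(s+\sigma)$
on the left line and $\Psi(2t)+M(s+\sigma)$ on the right line, where
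$\sigma=C(t+\beta)(1+|v|)^3$. The measures $\omega_0,\omega_1$ have finite third
moments.\QED

To start this recursion we need an estimate at a time comparable with $\eps$.
Our only information there, (\ref{decay}), involves no weight. So we move the
whole weight to the imaginary axis, where the $L^p$-bound on $f$ is available.

\begin{lemma}\label{top}\rm
If $0<T\le\eps$ and $t=2T/p$, then $\Psi(t)\le-2Rt+CM$.
\end{lemma}
\Proof
Let $\omega_0,\omega_1$ correspond to $\vartheta=2/p=1-\theta$. We first check an
inequality of Remez type for the functions in (\ref{expand}):
\begin{equation}\label{remez}
\log w_\kappa(t)\le CM+\int\log w_\kappa(iTv)\,\omega_0(dv).
\end{equation}
By applying a linear functional that norms the vector at $\zeta=t$, we reduce
(\ref{remez}) to the scalar case. A scalar function of the form in question is
a constant times $e^{-\lfloor M\rfloor\zeta}$ times a product of at most $2M$
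factors $e^\zeta-a$. The exponential has modulus $1$ on the imaginary axis and
is at most $1$ at $t$. For each remaining factor, the bound
$|e^t-e^{iTv}|\le CT(1+|v|)$ yields
\[
\log\frac{|e^t-a|}{|e^{iTv}-a|}\le\log\big(C(1+|v|)\big)+\log_+\frac{T}{|e^{iTv}-a|}.
\]
Write $a=|a|e^{iTv_0}$. Then
\[
|e^{iTv}-a|\ge\tfrac12|e^{iTv}-e^{iTv_0}|\ge cT\operatorname{dist}\big(v,\ v_0+(2\pi/T)\mathbb Z\big).
\]
The last logarithm therefore has integral at most $C$ over every unit interval.
Its $\omega_0$-integral is bounded independently of $a$ and $T$, and
(\ref{remez}) follows.

Now apply (T) to $\log F_\kappa$, and add (\ref{remez}) multiplied by $\theta$:
\[
\log(F_\kappa w_\kappa^\theta)(t)\le CM+\theta\int\log(F_\kappa w_\kappa)(iTv)\,\omega_0(dv)
+(1-\theta)\int\log F_\kappa(T+iTv)\,\omega_1(dv).
\]
We exponentiate and sum over $\kappa$. By H\"older's inequality, a sum of
geometric means does not exceed the geometric mean of the sums. Hence
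\[
\log\Phi_\theta(t,t,s)\le CM+\theta\int\log\Phi_1(t,iTv,s)\,\omega_0(dv)
+(1-\theta)\log\|P_Tf\|_2^2 .
\]
By Lemma \ref{bdry}(i) and (\ref{decay}), the right hand side is at most
$CM+Ms-2Rt$.\QED

\subsection{Random restrictions}
For $B\subset I$ and a point $x$, let $f_{B,x}$ be the function on $\{-1,1\}^B$
obtained from $f$ by fixing the other coordinates as in $x$. Norms and the
semigroup on $\{-1,1\}^B$ refer to the marginal of $\pi$.

\begin{proposition}\label{annealed}\rm
If $B$ is $\beta$-random, then
\[
\E\int|E_Bb(x)|^{2\theta}\,\|P_\eta f_{B,x}\|_2^2\,\pi(dx)\le\exp(-2Rt_0+C\beta M).
\]
\end{proposition}
\Proof
Since $pt_0/2\le\eps$, there is an integer $r\ge0$ for which $T=2^rpt_0/2$ lies
in $(\eps/2,\eps]$. By (\ref{t0}), $2^{-r}\le C\beta$ and $2^r\le1/\beta$. The
latter bound and (\ref{param}) give $r\le2/\eps$, whence $rt_0\le4\beta$. Using
Lemma \ref{half} $r$ times, and then Lemma \ref{top}, we obtain
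\begin{equation}\label{Psi0}
\Psi(t_0)\le2^{-r}\Psi(2^rt_0)+CM\sum_{j<r}2^{-j}(2^jt_0+\beta)\le-2Rt_0+C\beta M .
\end{equation}

The left hand side of the asserted inequality equals
$\langle\Q^\otimes(W_0^\theta)P_{t_0}f,P_{t_0}f\rangle$, where
\[
\Q(\varphi)=P_{-t_0}\big[(1-\beta)\varphi(Y)+\beta\varphi(0)P_{2\eta}\big]P_{-t_0}.
\]
We compare $\Q$ with $\Q'=\Q_{t_0,t_0}$. Both measures are supported in a disk
of radius $C$ and, since $t_0\le\beta$, both lie within $C\beta$ of $\mathsf S$.
Next,
\[
e^{2t_0}\big(1-\beta(1-e^{-2\eta})\big)\le\exp\big(2t_0-2\beta\eta(1-\eta)\big)
=e^{-2\beta\eta^2},
\]
so $\Q(1)\le\Id-\beta\eta^2N$. The difference of the barycenters is
\[
\Q(z)-\Q'(z)=(1-\beta)(e^{t_0}-e^{-t_0})\,NYP_{-t_0}.
\]
Thus, for a unit vector $v$ and $\gamma\in\C$,
\[
|\gamma|\,\big|\langle(\Q(z)-\Q'(z))v,v\rangle\big|\le C\beta\eta|\gamma|\,\|Nv\|
\le\beta\eta^2\|Nv\|^2+C\beta|\gamma|^2 .
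\]
This proves (\ref{affine}) with $\delta=C\beta$, and $\delta\le2$ if $\beta_0$ is
small. By Lemma \ref{slice}, the quantity under study is at most
$\Phi_\theta(t_0,t_0,C\beta)$. Now use (\ref{Psi0}).\QED

\section{HEAT SMOOTHING}

\subsection{Choice of the weight}
We keep the assumptions on $\pi$, $f$ and $R$ made in Section 3. Let $X$ be a
random point with the law $|f|^p\pi$, and let $B$ be an independent
$\beta$-random set. For $i\in B$, let $m_i^B$ be the conditional mean of $X_i$
given the coordinates of $X$ outside $B$. Put
\[
\Delta=\E\sum_{i\in B}(m_i^B-m_i)^2 .
\]
The polynomial $b$ will be a truncation of the square root of a marginal density
of $X$. Squares of low degree polynomials were used in place of densities of
small entropy in \cite{LRS}, for a different purpose.

\begin{proposition}\label{quenched}\rm
Let $\Gamma=\log\big(\|f_{B,X}\|_p/\|P_\eta f_{B,X}\|_2\big)$. Then
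\[
\E\,(Rt_0-\Gamma)_+\le C(1+\Delta).
\]
\end{proposition}
\Proof
Let $B'$ be a copy of $B$, independent of $(B,X)$. Put $h_B=E_B|f|^p$ and
$\bar h=h_{B\cup B'}$. Under the sign $\E$, all functions are evaluated at $X$.
Note that $h_B(x)=\|f_{B,x}\|_p^p$ is the density of the coordinates of $X$
outside $B$.

For fixed $B$ and $i\notin B$, the number $\pi(\Ent_{\{i\}}h_B)$ is the average
relative entropy, with respect to $\pi_i$, of a sign with mean
$m_i^{B\cup\{i\}}$. For a sign with mean $a$, the relative entropy is at most the
$\chi^2$-distance $(a-m_i)^2/(1-m_i^2)$. Moreover, the event $i\in B'\setminus B$
has probability at most $\beta$, the event $i\in B$ has probability $\beta$, and
both are independent of $m_i^{B\cup\{i\}}$. So (S) gives
\begin{equation}\label{ent}
\E\log\frac{h_B}{\bar h}=\E\,\pi(\Ent_{B'\setminus B}h_B)\le\tfrac43\Delta .
\end{equation}
Since $\E\,\bar h/h_B\le1$, also $\E\log_+(h_B/\bar h)\le\frac43\Delta+1$.

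Take $b=\sqrt{h_{B'}}$, so that $\|b\|_2=1$, and define $K\ge0$ by
$(E_Bb)^2=e^{-K}\bar h$. Jensen's inequality for the conditional density
$h_{B'}/\bar h$ yields
\[
e^{-K/2}=E_B\Big[\frac{h_{B'}}{\bar h}\Big(\frac{h_{B'}}{\bar h}\Big)^{-1/2}\Big]
\ge\exp\Big(-\frac12E_B\Big[\frac{h_{B'}}{\bar h}\log\frac{h_{B'}}{\bar h}\Big]\Big).
\]
By (\ref{ent}) with $B$ and $B'$ exchanged, $\E K\le\frac43\Delta$.

For $j=1,2,\dots$, let $b_j$ be the orthogonal projection of $b$ onto the
polynomials of degree at most $j/\beta$. It does not depend on $B$. Consider
\[
Z_1=\sum_{j\ge1}e^{-C_0j}\Big(\frac{|E_Bb_j|^2}{h_B}\Big)^\theta e^{2(Rt_0-\Gamma)},
\qquad
Z_2=\sum_{j\ge1}e^{j/2}\,\frac{|E_B(b-b_j)|^2}{\bar h}.
\]
We have $h_B^{-\theta}e^{-2\Gamma}=\|P_\eta f_{B,X}\|_2^2/h_B$. So Proposition
\ref{annealed}, applied for fixed $B'$ with $M=j/\beta$, gives $\E Z_1\le1$ if
$C_0$ is a large enough constant. The function $E_B(b-b_j)$ depends only on the
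coordinates outside $B\cup B'$, whose density is $\bar h$. Therefore
\[
\E Z_2\le\sum_{j\ge1}e^{j/2}\,\E\sum_{|S|>j/\beta}(1-\beta)^{|S|}\hat b(S)^2
\le\sum_{j\ge1}e^{-j/2}\le2 .
\]

Let $j$ be the least positive integer with $e^{j/2}\ge4e^KZ_2$. Then
$|E_B(b-b_j)|\le\frac12E_Bb$, and so $|E_Bb_j|^2\ge\frac14e^{-K}\bar h$. Keeping
only the $j$-th term of $Z_1$, we find that
\[
2(Rt_0-\Gamma)\le\log_+Z_1+C_0j+\log4+K+\log_+(h_B/\bar h).
\]
Here $j\le1+2K+2\log_+(4Z_2)$. Every term on the right hand side is nonnegative
and has expectation at most $C(1+\Delta)$.\QED

\subsection{Change of the reference measure}
After a restriction we will center the reference measure at the conditional
means of $X$. This is what makes the quantities $\Delta$ of successive rounds
summable.

\begin{lemma}\label{center}\rm
Let $\pi,\pi'$ be admissible measures on the same cube, with means $m,m'$ and
semigroups $P,P'$. Put $\rho=d\pi/d\pi'$ and $g'=\rho^{1/p}g$. Then
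$\|g'\|_{L^p(\pi')}=\|g\|_{L^p(\pi)}$ and
\[
\|P'_\eps g'\|_{L^2(\pi')}\le e^{C|m-m'|^2}\,\|g\|_{L^p(\pi)}^{1/2}\,
\|P_\eta g\|_{L^2(\pi)}^{1/2}.
\]
\end{lemma}
\Proof
The equality is clear. Consider the entire function
\[
g_\zeta=P'_\zeta\big(\rho^{\,1/2-\theta+\theta\zeta/(2\eps)}g\big),
\]
which is bounded on vertical strips and satisfies $g_\eps=P'_\eps g'$. For
$\re\zeta=0$,
\[
\|g_\zeta\|^2_{L^2(\pi')}\le\pi(\rho^{-2\theta}|g|^2)\le\|g\|_{L^p(\pi)}^2\,\pi(\rho^{-2})^\theta,
\qquad
\pi(\rho^{-2})=\prod_i\Big(1+\frac{(m_i-m_i')^2}{1-m_i^2}\Big).
\]

Let $\zeta=2\eps(1+iv)$. The multiplication by $\rho^{1/2+i\theta v}$ is a tensor
product of unitary operators $U:L^2(\pi_j)\to L^2(\pi'_j)$. In the bases $1,\phi$
and $1,\phi'$, the off-diagonal entries of $U$ have a common modulus
\[
\gamma=\big|\pi_j'\big((\rho_j^{1/2+i\theta v}-1)\phi'\big)\big|\le C(1+|v|)|m_j-m_j'| .
\]
For a unit vector $w=(w_0,w_1)$ we have
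$|(Uw)_1|^2\ge|w_1|^2-\gamma^2-2\gamma|w_1|$. Since $1-e^{-4\eps}\le4\eps$ and
$e^{-2\eta}-e^{-4\eps}\ge\eps^2$, it follows that
\[
\|P'_{2\eps}Uw\|^2-\|P_\eta w\|^2\le-\eps^2|w_1|^2+4\eps(\gamma^2+2\gamma|w_1|)\le20\gamma^2 .
\]
As $\|P_\eta w\|^2\ge1/2$, we get $\|P'_{2\eps}UP_{-\eta}\|^2\le1+40\gamma^2$.
Norms of tensor products of Hilbert space operators multiply, so
\[
\|g_\zeta\|_{L^2(\pi')}\le\exp\big(C(1+|v|)^2|m-m'|^2\big)\|P_\eta g\|_{L^2(\pi)} .
\]
Apply (T) with $T=2\eps$ and $\vartheta=1/2$.\QED

\subsection{One round}
A {\em state} is a triple $(I,\pi,f)$, where $\pi$ is admissible and $f\ne0$ is a
real function on $\{-1,1\}^I$. Let $X$ have the law proportional to $|f|^p\pi$,
and let $\xi_i$ be the conditional mean of $X_i$ given all the other
coordinates. We attach two nonnegative numbers to the state:
\[
G=\log\frac{\|f\|_p}{\|P_\eps f\|_2},\qquad
\Pi=\E\sum_{i\in I}\big((\xi_i-m_i)^2+\xi_i^2\big).
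\]
A {\em round} produces a new, random state $(I',\pi',f')$ as follows.
\begin{enumerate}
\item Choose a $\beta$-random set $B\subset I$, independent of $X$, and reveal
the coordinates of $X$ outside $B$.
\item Put $V=\{i\in B:|m_i^B|>1/2\}$, reveal the coordinates of $X$ in $V$, and
set $I'=B\setminus V$.
\item Let $\pi'$ have the means $m_i^B$, $i\in I'$, and put
$f'=(d\pi_{I'}/d\pi')^{1/p}f_{I',X}$, where $\pi_{I'}$ is the marginal of $\pi$.
\end{enumerate}
The set $V$ is determined by the data of the first step. Hence, given $B$ and
all revealed coordinates, the law of $(X_i)_{i\in I'}$ is proportional to
$|f_{I',X}|^p\pi_{I'}=|f'|^p\pi'$. In particular, the variables $\xi_i$, $i\in I'$,
are the same for the old and the new state. Let $G',\Pi'$ belong to the new
state. The use of a potential that is consumed as random coordinates are
revealed is familiar from the pinning lemmas of \cite{Mon,RT}.

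\begin{proposition}\label{round}\rm
We have $\E\Pi'\le\beta\Pi$ and
\[
\E\big(\beta(1-5\eps)G-G'\big)_+\le C(1+\beta\Pi-\E\Pi').
\]
\end{proposition}
\Proof
For $i\in B$, the conditional mean of $\xi_i$ given the data of the first step is
$m_i^B$. Since $B$ is independent of $X$, we obtain
\begin{equation}\label{pot}
\beta\Pi=\E\sum_{i\in B}\big((m_i^B-m_i)^2+(\xi_i-m_i^B)^2+\xi_i^2\big)
\ge\Delta+\tfrac14\E|V|+\E\Pi' .
\end{equation}

We may assume that $\|f\|_p=1$, so $G=\eps R$. In one coordinate, the functional
$w\mapsto(P_{-\eta}w)(x_i)$ has norm at most $(1+3e^{2\eta})^{1/2}\le3$. Hence
\[
\|P_\eta f_{I',X}\|_2\le3^{|V|}\|P_\eta f_{B,X}\|_2 .
\]
Let $q$ be the conditional probability, given the first step, of the values
revealed in the second step. Then $\|f_{I',X}\|_p^p\ge q\,\|f_{B,X}\|_p^p$. As
there are $2^{|V|}$ possible outcomes, $\E\log(1/q)\le\E|V|\log2$. By Lemma
\ref{center},
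\[
G'\ge\tfrac12\big(\Gamma-|V|\log3-\log(1/q)\big)-C\sum_{i\in B}(m_i^B-m_i)^2 .
\]
By (\ref{t0}), $\frac12Rt_0\ge\beta(1-5\eps)G$. Proposition \ref{quenched} now
bounds the expectation in question by $C(1+\Delta+\E|V|)$, and (\ref{pot})
finishes the proof.\QED

\subsection{The main inequality}
For a real function $u\neq0$ on a cube, let
$D_iu=\frac12(u|_{x_i=1}-u|_{x_i=-1})$ and
\[
\mathcal D(u)=\sum_i\|D_iu\|_{L^2(\mu)}^2\Big/\|u\|^2_{L^2(\mu)} .
\]
The iteration will stop at an almost constant function.

\begin{lemma}\label{const}\rm
There is $c_1=c_1(p)\in(0,1)$ with the following property. Let $\pi$ be
admissible, $\mathcal D(u)+|m|^2\le c_1$, and
$f=(d\mu/d\pi)^{1/p}|u|^{2/p}\sgn u$. Then
$|\pi(f)|\ge\frac12\|f\|_{L^p(\pi)}$. In particular, $G\le\log2$ for this state.
\end{lemma}
\Proof
We may assume that $\|u\|_{L^2(\mu)}=1$ and $\mu(u)\ge0$. Then
$\|f\|_{L^p(\pi)}=1$. By the Poincar\'e inequality,
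$\|u-1\|^2_{L^2(\mu)}\le2(1-\mu(u)^2)\le2c_1$. Also,
\[
\big\|\sqrt{d\pi/d\mu}-1\big\|^2_{L^2(\mu)}\le\|d\pi/d\mu-1\|^2_{L^2(\mu)}
=\prod_i(1+m_i^2)-1\le2c_1 .
\]
So $v=u\sqrt{d\mu/d\pi}$ satisfies $\|v-1\|^2_{L^2(\pi)}\le8c_1$. Since
$f=|v|^{2/p}\sgn v$, we have $|f-1|\le2|v-1|^{2/p}$. Thus
$\|f-1\|_{L^p(\pi)}\le2(8c_1)^{1/p}$, which is at most $1/2$ for small $c_1$.
Finally, $\|P_\eps f\|_2\ge|\pi(f)|$.\QED

\begin{theorem}\label{energy}\rm
Let $2<p<\infty$. There is $c_p>0$ such that, for all $n\ge d\ge1$ and every
real $d$-tail $f\ne0$ on $\{-1,1\}^n$,
\[
\mathcal D\big(|f|^{p/2}\sgn f\big)\ge c_p\,\frac d{\sqrt{\log2d}} .
\]
\end{theorem}
\Proof
Put $u=|f|^{p/2}\sgn f$ and $D=\mathcal D(u)$, and normalize so that
$\|u\|_{L^2(\mu)}=1$. Since $\mu(f)=0$, Lemma \ref{const} with $\pi=\mu$ shows
that $D>c_1$. So it is enough to consider large $d$.

Let $L\ge1$ be a constant, depending only on $p$, to be fixed below. Put
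\[
J=\big\lceil\sqrt{\log d}\,\big\rceil,\qquad\eps=1/J,\qquad\tau=LJ/d,\qquad\beta=\tau^{1/J}.
\]
Then $\beta\ge d^{-1/J}\ge e^{-J}$, and $\beta\to0$ as $d\to\infty$. Thus
(\ref{param}) holds for large $d$. We will show that $\tau D>c_1/34$, which
proves the theorem. Suppose, to the contrary, that $\tau D\le c_1/34$.

Start from the state $(\{1,\dots,n\},\mu,f)$ and perform $J$ rounds. We use a
single point $X$ with the law $u^2\mu$. In the $j$-th round we take
$B=I_{j-1}\cap S_j$, where $S_1,\dots,S_J$ are $\beta$-random subsets of
$\{1,\dots,n\}$, independent of each other and of $X$. Denote the states by
$(I_j,\pi^{(j)},f_j)$, and their parameters by $G_j,\Pi_j$.

Since $f$ is a $d$-tail, $G_0\ge\eps d$. If $a,a'$ are the values of $|u|$ at
the ends of an edge in the direction $i$, then
$|\xi_i|=|a^2-a'^2|/(a^2+a'^2)$ on this edge. Hence
\[
\E\xi_i^2=\int\frac{(a^2-a'^2)^2}{2(a^2+a'^2)}\,d\mu\le\int(a-a')^2\,d\mu
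\le4\|D_iu\|^2_{L^2(\mu)},
\]
and so $\Pi_0\le8D$. Put
\[
Z=\sum_{j=1}^J\beta^{J-j}\big(\beta(1-5\eps)G_{j-1}-G_j\big)_+ .
\]
By induction, and because $J\ge10$,
\begin{equation}\label{lower}
G_J\ge\tau(1-5\eps)^JG_0-Z\ge2^{-10}L-Z .
\end{equation}
The bounds of Proposition \ref{round} telescope:
\[
\E Z\le C\sum_{j=1}^J\beta^{J-j}\big(1+\beta\,\E\Pi_{j-1}-\E\Pi_j\big)
\le C(2+8\tau D)\le C_1,
\]
where $C_1$ depends only on $p$, and not on $L$.

Let us examine the last state. Up to a positive factor, $f_J$ is obtained as in
Lemma \ref{const} from $\pi^{(J)}$ and the restriction $u_J=u_{I_J,X}$. The vector
$m$ of means of $\pi^{(J)}$ satisfies $|m|^2\le2\Pi_J$, so
$\E|m|^2\le16\tau D$. For fixed $S_1,\dots,S_J$, the final subcubes that can occur
are pairwise disjoint, a subcube $\mathcal C$ occurs with probability
$\int_{\mathcal C}u^2\,d\mu$, and its free coordinates lie in
$S=S_1\cap\dots\cap S_J$. Therefore
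\[
\E\,\mathcal D(u_J)\le\E\sum_{i\in S}\|D_iu\|^2_{L^2(\mu)}=\tau D .
\]
Altogether, $\E(\mathcal D(u_J)+|m|^2)\le17\tau D\le c_1/2$. By Markov's inequality
and Lemma \ref{const}, $G_J\le\log2$ with probability at least $1/2$. Also,
$Z\le3C_1$ with probability at least $2/3$. The two events intersect, and
(\ref{lower}) gives $2^{-10}L\le\log2+3C_1$. This is false for
$L=2^{10}(1+3C_1)$.\QED

\begin{theorem}[Heat Smoothing]\label{heat}\rm
Let $2<p<\infty$. There is $c_p>0$ such that, for all $n\ge d\ge1$, every real
$d$-tail $f$ on $(\{-1,1\}^n,\mu)$, and every $t\ge0$,
\[
\|P_tf\|_p\le\exp\Big(-\frac{c_p\,d\,t}{\sqrt{\log2d}}\Big)\|f\|_p .
\]
\end{theorem}
\Proof
Let $f\neq0$. The function $g=P_tf$ is a nonzero $d$-tail. We use the
Stroock--Varopoulos inequality
\[
\langle Ng,|g|^{p-1}\sgn g\rangle\ge\frac{4(p-1)}{p^2}\,
\mathcal D\big(|g|^{p/2}\sgn g\big)\,\|g\|_p^p .
\]
It follows, edge by edge, from the Cauchy--Schwarz inequality for
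$\int_a^{a'}|s|^{p/2-1}\,ds$. The left hand side equals
$-\frac1p\frac{d}{dt}\|P_tf\|_p^p$. Insert Theorem \ref{energy} and integrate in
$t$.\QED

\begin{cor}\label{BJ}\rm
Let $2<p<\infty$, $p'=p/(p-1)$, and $\lambda=d/\sqrt{\log2d}$. On
$(\{-1,1\}^n,\mu)$ the following inequalities hold.
\begin{itemize}
\item[(i)] For every real $d$-tail $f$, with $|\nabla f|^2=\sum_i|D_if|^2$,
\[
\|Nf\|_p\ge c\lambda\|f\|_p,\qquad\|\nabla f\|_p\ge c\sqrt\lambda\,\|f\|_p .
\]
\item[(ii)] For every real function $g$,
\[
\inf_{\deg h<d}\|g-h\|_{p'}\le C\lambda^{-1}\|Ng\|_{p'} .
\]
\end{itemize}
\end{cor}
\Proof
The first inequality follows from Theorem \ref{heat} and the identity
$f=\int_0^\infty P_tNf\,dt$. The second follows from Theorem \ref{energy},
because, for $u=|f|^{p/2}\sgn f$,
\[
\sum_i\|D_iu\|_2^2\le C\int|f|^{p-2}|\nabla f|^2\,d\mu\le C\|f\|_p^{p-2}\|\nabla f\|_p^2 .
\]
By duality, the infimum in (ii) is the supremum of
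$\langle g,f\rangle=\langle Ng,N^{-1}f\rangle$ over the $d$-tails $f$ with
$\|f\|_p\le1$. Apply (i) to $N^{-1}f$.\QED

\section{CONCLUDING REMARKS}

\subsection{Vector coefficients}
By Fubini's theorem, Theorem \ref{heat} holds with the same constant for
$d$-tails with coefficients in any subspace of an $L^p$-space. Since a Hilbert
space embeds isometrically into $L^p$, this covers complex and Hilbert
space-valued functions.

\subsection{The range of exponents}
The condition $p>2$ enters through $\theta>0$, which makes $W_s^\theta$
log-subharmonic along analytic curves, and through H\"older's inequality in
Lemmas \ref{bdry} and \ref{center}. As the counterexamples in \cite{HI} show,
the range $p<2$ is of a different nature.

\subsection{The remaining logarithm}
Two restrictions determine the factor $\sqrt{\log d}$. A round multiplies $G$ by
$\beta(1-5\eps)$ rather than by $\beta$, so we can afford only $O(1/\eps)$ rounds.
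Each use of Lemma \ref{half} costs a multiple of the degree of the weight, so a
round can contain only $O(1/\eps)$ halvings of time. About $\log d$ halvings are
needed in all, which forces $\eps^{-2}\ge c\log d$. The resulting rate is of
order $\eps d$.

\vspace{5pt}
\noindent{\bf Problem}. Decide whether $\lambda_p(d)\ge c_pd$ for some, or for
all, $p\in(2,\infty)$.

\end{document}
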